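\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gc}{g^c}
\newcommand{\hc}{h^c}
\newcommand{\hsc}{h^{sc}}
\newcommand{\lin}{\operatorname{lin}}

\title{On the generalized lower bound theorem for cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a cubical analog of the Murai--Nevo theorem. For $1\le k\le (d-1)/2$, a cubical $d$-polytope satisfies $\gc_k+\gc_{k+1}=0$ if and only if it can be subdivided into convex cubes with no interior faces of dimension at most $d-k$. We show that every such polytope satisfies all of Adin's conjectured inequalities $\gc_i\ge0$, with equality exactly when it is $(i-1)$-stacked, and we determine the closed cone spanned by the $\gc$-vectors of these polytopes. The polytopes previously proposed as counterexamples to a cubical generalized lower bound theorem turn out to be stacked.
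\end{abstract}

\maketitle

\section{Introduction}

The generalized lower bound theorem for simplicial polytopes, conjectured by McMullen and Walkup~\cite{MW}, has two halves. The first, due to Stanley~\cite{Sta}, says that $g_k\ge 0$. The second, due to Murai and Nevo~\cite{MN}, says that $g_k=0$ only for a geometric reason: the polytope can be triangulated without interior faces of small dimension.

For cubical polytopes the role of the $g$-vector is played by Adin's vector $\gc=(\gc_1,\dots,\gc_{\lfloor d/2\rfloor})$. Adin~\cite{Adin} asked whether it is always nonnegative. Babson, Billera and Chan~\cite{BBC} conjectured that the closed cone spanned by these vectors is the whole nonnegative orthant. The cone contains the orthant by~\cite{AKN1}, and by the cubical connected sum of~\cite{AKN2} the rays spanned by $\gc$-vectors are dense in the orthant. In the other direction, Stanley's theorem applied to the vertex figures gives
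\begin{equation}\label{eq:weak}
\gc_k+\gc_{k+1}\ \ge\ 0\qquad (1\le k\le (d-1)/2).
\end{equation}
Here $\gc_{k+1}=0$ if $d=2k+1$, so that $\gc_k\ge 0$ in this case, as observed by Klee~\cite{Klee}.

We characterize equality in~\eqref{eq:weak}. Following~\cite{BBC}, call a cubical $d$-polytope \emph{$r$-stacked} if it has a cubical subdivision with no interior faces of dimension less than $d-r$.

\begin{theorem}[Cubical Murai--Nevo theorem]\label{thm:stacked}
Let $Q$ be a cubical $d$-polytope and $1\le k\le (d-1)/2$. Then $\gc_k(Q)+\gc_{k+1}(Q)=0$ if and only if $Q$ is $(k-1)$-stacked, and the $(k-1)$-stacked subdivision is then unique. In particular, a cubical $(2k+1)$-polytope has $\gc_k=0$ if and only if it is $(k-1)$-stacked.
\end{theorem}

The ``if'' part is in~\cite{BBC}. The converse was believed to fail: \cite[Theorem~2]{AKN1} asserts that certain polytopes $Q(k,d,n)$, which have $\gc_i=0$ for all $i\ge k+2$, are not $(k+1)$-stacked. Theorem~\ref{thm:stacked} contradicts this for $d\ge 2k+5$. We check these examples separately in Section~\ref{sec:cone}.

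The subdivision we construct consists of convex cubes. This allows us to count faces without knowing that it is shellable. As a result, a single equality in~\eqref{eq:weak} forces both halves of the generalized lower bound theorem, in every degree.

\begin{theorem}[Adin's inequalities]\label{thm:adin}
Let $Q$ be a cubical $d$-polytope for which equality holds in~\eqref{eq:weak} for at least one $k$. Then for every $1\le i\le d/2$:
\begin{enumerate}[(a)]
\item $\gc_i(Q)\ge 0$;
\item $\gc_i(Q)=0$ if and only if $Q$ is $(i-1)$-stacked, and otherwise $\gc_i(Q)\ge 2^{d-i}$.
\end{enumerate}
\end{theorem}

Together with the constructions of~\cite{AKN1,AKN2}, this settles the problem of Babson, Billera and Chan for these polytopes.

\begin{theorem}[The cone]\label{thm:cone}
Let $2\le k\le (d-1)/2$. The closed cone spanned by the $\gc$-vectors of the cubical $d$-polytopes with $\gc_k+\gc_{k+1}=0$ is the face of the nonnegative orthant spanned by $e_1,\dots,e_{k-1}$. The rays spanned by these vectors are dense in that face.
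\end{theorem}

These results fall short of Adin's full conjecture. We do not prove it for polytopes in which all the inequalities~\eqref{eq:weak} are strict.

\paragraph{Outline} Section~\ref{sec:prelim} contains preliminaries. The subdivision is constructed in Section~\ref{sec:construction}. In Section~\ref{sec:count} we count its faces and prove Theorems~\ref{thm:stacked} and~\ref{thm:adin}. Theorem~\ref{thm:cone} is proved in Section~\ref{sec:cone}. Section~\ref{sec:concluding} lists open questions, and answers the question of~\cite{AKN2} about the dodecahedron.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Zieg} for background. A \emph{cube} is a convex polytope combinatorially equivalent to a standard cube. For a polytope $G$, we write $\lin G$ for the linear space parallel to its affine hull.

\subsection{Cubical polytopes}
Let $Q\subset\R^d$ be a cubical $d$-polytope, and let $f(Q,x)=\sum_{i=0}^{d-1}f_i(Q)x^i$. Set
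\[
\hsc(Q,t)=(1-t)^{d-1}f\Big(Q,\frac{2t}{1-t}\Big).
\]
Define $\hc_0=2^{d-1}$ and $\hc_i+\hc_{i+1}=\hsc_i$ for $0\le i\le d-1$. Adin~\cite{Adin} proved that $\hc_i=\hc_{d-i}$. In particular $\hc_d=2^{d-1}$, so
\begin{equation}\label{eq:hc}
(1+t)\,\hc(Q,t)=t\,\hsc(Q,t)+2^{d-1}(1+t^{d+1}).
\end{equation}
We put $\gc_i=\hc_i-\hc_{i-1}$. By symmetry, $\gc_{(d+1)/2}=0$ for odd $d$.

Each vertex figure $Q/v$ is a simplicial $(d-1)$-polytope, and $\hsc(Q,t)=\sum_v h(Q/v,t)$ by an observation of Hetyei (see~\cite{Adin}). Hence
\begin{equation}\label{eq:hetyei}
\gc_k(Q)+\gc_{k+1}(Q)=\sum_v g_k(Q/v)\qquad (1\le k\le (d-1)/2).
\end{equation}
Every summand is nonnegative by~\cite{Sta}, which gives~\eqref{eq:weak}.

A {\bf cubical subdivision} of $Q$ is a polytopal complex of cubes whose union is $Q$ and whose boundary complex is that of $Q$. Its faces that are not contained in $\partial Q$ are {\bf interior}.

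\subsection{Stacked triangulations}
We use the following theorem.

\begin{theorem}[Murai--Nevo~\cite{MN}]\label{thm:MN}
Let $P$ be a simplicial $D$-polytope with $g_k(P)=0$, where $1\le k\le D/2$. Then $P$ has a geometric triangulation in which every simplex of dimension at most $D-k$ is a face of $P$.
\end{theorem}

It is convenient to work with cones. A {\bf triangulation} of a pointed cone $C$ is a simplicial fan with support $C$ whose rays are the extreme rays of $C$. The next lemma is known~\cite{McM,BD}. We include its short proof because the exact range matters.

\begin{lemma}\label{lem:unique}
A pointed $n$-dimensional cone $C$ has at most one triangulation in which every cone of dimension at most $(n+1)/2$ is a face of $C$.
\end{lemma}
\begin{proof}
Two different triangulations contain maximal cones $\sigma\ne\sigma'$ whose interiors meet. A common interior point gives a nontrivial linear dependence among generators of the extreme rays, with positive support in $\sigma$ and negative support in $\sigma'$. Pass to a minimal dependence with compatible signs. Its positive support $A$ and negative support $B$ are disjoint, they are nonempty because $C$ is pointed, and $|A|+|B|\le n+1$.

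Say $|A|\le (n+1)/2$. Then $A$ spans a face of $C$, and this face contains a positive combination of $B$. So $B\subseteq A$, a contradiction.
\end{proof}

\section{Stacked vertex figures fit together into convex cubes}\label{sec:construction}

Throughout this section $1\le k\le (d-1)/2$, and $Q$ is a cubical $d$-polytope with $\gc_k+\gc_{k+1}=0$. Note that $d-k\ge (d+1)/2\ge 2$.

For a vertex $v$, let $C_v$ be the cone spanned by $Q-v$. Its extreme rays correspond to the edges of $Q$ at $v$, and its proper faces are simplicial. By~\eqref{eq:hetyei} we have $g_k(Q/v)=0$. So Theorem~\ref{thm:MN} gives a triangulation $T_v$ of $C_v$ such that
\begin{equation}\label{eq:small}
\text{every cone of $T_v$ of dimension at most $d-k$ is a face of $C_v$.}
\end{equation}
We identify a cone of $T_v$ with the set of edges that span it. By~\eqref{eq:small}, any two edges in a cone of $T_v$ lie in a quadrilateral $2$-face of $Q$.

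The question of whether the $T_v$ are compatible with each other was raised in~\cite{AKN1}. They always are.

\begin{lemma}\label{lem:edge}
Let $e=vw$ be an edge of $Q$, and let $\sigma$ be a $d$-dimensional cone of $T_v$ containing $e$. There is a unique $d$-dimensional cone $\sigma'$ of $T_w$ containing $e$ such that
\[
\sigma'+\lin e=\sigma+\lin e.
\]
Its edges are $e$ and, for each edge $f\ne e$ of $\sigma$, the other edge at $w$ of the quadrilateral spanned by $e$ and $f$.
\end{lemma}
\begin{proof}
The cones $C_v$ and $C_w$ have the same image $C_e$ in $\R^d/\lin e$. This is a pointed cone of dimension $d-1$, whose extreme rays correspond to the quadrilaterals of $Q$ containing $e$. The cones of $T_v$ that contain $e$ project bijectively onto the cones of a triangulation of $C_e$, and the same holds for $T_w$.

By~\eqref{eq:small}, in both triangulations every cone of dimension at most $d-k-1$ is a face of $C_e$. Since $d\ge 2k+1$, we have $\lfloor d/2\rfloor\le d-k-1$. Lemma~\ref{lem:unique} with $n=d-1$ shows that the two triangulations coincide, and both assertions follow.
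\end{proof}

\begin{definition}
A {\bf corner} is a pair $(v,\sigma)$, where $v$ is a vertex of $Q$ and $\sigma$ is a $d$-dimensional cone of $T_v$. In the notation of Lemma~\ref{lem:edge}, the corners $(v,\sigma)$ and $(w,\sigma')$ are {\bf neighbors along $e$}. This relation makes the set of corners into a finite $d$-regular graph.
\end{definition}

\begin{lemma}\label{lem:cube}
Let $\mathcal C$ be a connected component of the graph of corners, and let $P$ be the convex hull of the points $v$ with $(v,\sigma)\in\mathcal C$. Then $P$ is a $d$-cube. For each $(v,\sigma)\in\mathcal C$, the point $v$ is a vertex of $P$ and $P-v$ spans the cone $\sigma$. All edges and $2$-faces of $P$ are faces of $Q$.
\end{lemma}
\begin{proof}
For a corner $(v,\sigma)$, let $\sigma^*=\{\xi\mid \langle\xi,u\rangle\le0\text{ for all }u\in\sigma\}$ be the polar cone. We first show that the polar cones of the corners in $\mathcal C$ cover $\R^d$ exactly once.

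If $(v,\sigma)$ and $(w,\sigma')$ are neighbors along $e$, then $\sigma^*$ and $\sigma'^*$ have the common facet $(\sigma+\lin e)^*$. They lie on opposite sides of it, because $e$ leaves $v$ and $w$ in opposite directions.

Next take two edges of $\sigma$, and let $s$ be the quadrilateral of $Q$ that they span. Starting at $(v,\sigma)$, walk once around $s$, passing to a neighbor at each step. By Lemma~\ref{lem:edge}, the current corner always contains the two edges of $s$ at its vertex, and the cone $\sigma+\lin s$ does not change. A maximal cone of $T_v$ containing both edges of $s$ at $v$ is determined by its sum with $\lin s$. So after four steps we are back at $(v,\sigma)$. The four polar cones met on the way share the codimension two face $(\sigma+\lin s)^*$. Near a relative interior point of this face they coincide with the four normal cones of the polygon $s$, so they tile a neighborhood of that point.

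Take one spherical simplex $\sigma^*\cap S^{d-1}$ for each corner of $\mathcal C$, and glue the simplices of neighbors along their common facets. We obtain a compact space $X$ with a map $\pi\colon X\to S^{d-1}$. Let $Z\subset S^{d-1}$ be the union of the great spheres spanned by the codimension three faces of these simplices. By the last two paragraphs, $\pi$ is a proper local homeomorphism over $S^{d-1}\setminus Z$, hence a covering there. The space $X\setminus\pi^{-1}(Z)$ is connected, since $\mathcal C$ is. The space $S^{d-1}\setminus Z$ is simply connected, since $d\ge3$ and $Z$ has codimension three. The covering therefore has one sheet: a generic $\xi$ lies in $\sigma^*$ for exactly one corner $(v,\sigma)\in\mathcal C$.

Now fix $(v,\sigma)\in\mathcal C$ and a generic $\xi\in\sigma^*$. Start at any other corner $(w,\tau)\in\mathcal C$, and move to a neighbor with a larger value of $\xi$ for as long as possible. The walk stops at a corner whose polar cone contains $\xi$, which must be $(v,\sigma)$. Thus $\langle\xi,w\rangle<\langle\xi,v\rangle$. As this holds for all generic $\xi\in\sigma^*$, we get $w\ne v$ and $w\in v+\sigma$. Hence $P\subseteq v+\sigma$. The polytope $P$ contains the $d$ edges of $\sigma$, so $v$ is a vertex of $P$ with cone $\sigma$.

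It follows that $P$ is a simple $d$-polytope whose edges are edges of $Q$. Two edges of $P$ at a vertex span a quadrilateral $s$ of $Q$. All four edges of $s$ are edges of $P$, so $s$ is the $2$-face of $P$ that they span. Finally, a simple cubical polytope of dimension at least $3$ is a cube~\cite[Exercise~0.1]{Zieg}. By induction on the dimension of its faces, $P$ is a cube.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $F$ and $F'$ be cubes all of whose edges and $2$-faces are faces of $Q$. If they have a common vertex at which they have the same edges, then $F=F'$.
\end{lemma}
\begin{proof}
Let $v$ be such a vertex and let $e=vw$ be one of these edges. In both cubes, the other edges at $w$ lie in the $2$-faces spanned by $e$ and the other edges at $v$. Two edges of $Q$ lie in at most one $2$-face of $Q$, so $w$ is again such a vertex. The graph of a cube is connected, so $F$ and $F'$ have the same vertices.
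\end{proof}

\begin{proposition}\label{prop:subdivision}
The cubes of Lemma~\ref{lem:cube}, with their faces, form a cubical subdivision of $Q$ with no interior faces of dimension at most $d-k$. It is the only such subdivision.
\end{proposition}
\begin{proof}
A face $F$ of one of the cubes spans a cone of $T_v$ at each of its vertices $v$. If this cone is a proper face of $C_v$, then $F$ is a face of $Q$ by Lemma~\ref{lem:rigid}. This applies whenever $F\subseteq\partial Q$, and by~\eqref{eq:small} it applies whenever $\dim F\le d-k$. In the same way, each proper face of $Q$ is a face of one of the cubes.

\emph{Two cubes meet in a common face.} Suppose that $P$ and $P'$ meet, and let $x$ be a vertex of the polytope $P\cap P'$. Let $G$ and $G'$ be the faces of $P$ and $P'$ that contain $x$ in their relative interiors. Then $\lin G\cap\lin G'=0$, as otherwise $x$ would be the midpoint of a segment in $P\cap P'$. So we may assume that $\dim G\le d/2\le d-k$, and then $G$ is a face of $Q$. Since $G$ contains a relative interior point of $G'\subseteq Q$, it contains $G'$. This forces $\lin G'=0$. Thus $x$ is a vertex of $P'$, hence of $Q$, and hence of $P$.

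The cones of $P$ and $P'$ at $x$ belong to $T_x$, so they meet in a common face $\rho$. Let $F$ and $F'$ be the faces of $P$ and $P'$ spanned by $\rho$ at $x$. Then $P\cap P'\subseteq x+\rho$, so $P\cap P'=F\cap F'$. By Lemma~\ref{lem:rigid}, $F=F'$.

\emph{The cubes cover $Q$.} Let $F$ be a facet of a cube $P$, with $F\not\subseteq\partial Q$. At a vertex $v$ of $F$, the cone spanned by $F$ lies in a second maximal cone of $T_v$. By Lemma~\ref{lem:rigid}, the cube of that corner has $F$ as a facet, and it lies on the other side of $F$. So a generic segment in the interior of $Q$ cannot leave the union of the cubes. This union is closed, so it equals $Q$.

\emph{Uniqueness.} Any subdivision as in the statement has the same edges and $2$-faces as $Q$, and it induces triangulations of the cones $C_v$ that satisfy~\eqref{eq:small}. These are the $T_v$, by Lemma~\ref{lem:unique}. They determine the cubes, by Lemma~\ref{lem:rigid}.
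\end{proof}

\section{Reading the $\gc$-vector from a subdivision}\label{sec:count}

Now let $Q$ be any cubical $d$-polytope with a cubical subdivision $S$. We split $S$ into half-open cubes by looking at it from a generic point. This device is standard for simplicial fans and triangulations, see e.g.~\cite{KS,KV}. For shellable complexes, the resulting count is Adin's~\cite{Adin}.

Choose a point $z$ in the interior of $Q$ that lies on no facet hyperplane of a $d$-cube of $S$. Let $P_0$ be the cube containing $z$. A facet of a $d$-cube $P\in S$ is {\bf visible} if its hyperplane separates $z$ from $P$. Among the $d$ pairs of opposite facets of $P$, let $a$, $b$ and $c$ be the numbers of pairs with zero, one and two visible facets, respectively. We call $(a,b,c)$ the {\bf type} of $P$. The cube $P_0$ has type $(d,0,0)$.

\begin{lemma}\label{lem:visible}
\begin{enumerate}[(a)]
\item Each face $G$ of $S$ lies in exactly one $d$-cube $P$ such that no facet of $P$ containing $G$ is visible.
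\item Each interior face $G$ lies in exactly one $d$-cube $P$ such that all facets of $P$ containing $G$ are visible. A boundary face lies in no such cube.
\item A cube of type $(a,b,c)$ has a face of dimension $a$ that is interior in $S$.
\item Every $d$-cube $P\ne P_0$ has $b\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x\ne z$ in the relative interior of $G$, and let $\epsilon>0$ be small. The points $x^{\pm}=x\pm\epsilon(z-x)$ lie on no facet hyperplane. A cube $P$ contains $x^+$ exactly when it contains $G$ and satisfies the condition in (a). It contains $x^-$ exactly when it contains $G$ and satisfies the condition in (b). The point $x^+$ is always in $Q$, while $x^-$ is in $Q$ if and only if $G$ is interior. This proves (a) and (b).

For (c), choose one visible facet from each of the $b+c$ pairs that have one. Their intersection is a face of dimension $a$ that lies in no other facet of $P$. It is interior by (b).

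For (d), project from $z$. The union of the visible facets of $P$ maps homeomorphically onto a convex set, so it is contractible. If $b=0$, then $c\ge1$ and this union is homeomorphic to $\partial[0,1]^c\times[0,1]^a$, which is not contractible.
\end{proof}

In the sums below, $(a,b,c)$ is the type of $P$.

\begin{proposition}\label{prop:formula}
For every cubical subdivision $S$ of $Q$ and every choice of $z$,
\begin{equation}\label{eq:formula}
(1-t)\,\hc(Q,t)=2^{d-1}(1-t^{d+1})+\sum_{P\ne P_0}2^{d-b}\,(t^{c+1}-t^{a+1})(1+t)^{b-1}.
\end{equation}
\end{proposition}
\begin{proof}
Count the faces of $S$ with weight $x^{\dim}$. By Lemma~\ref{lem:visible}(a) the total is $\sum_P(2+x)^a(1+x)^bx^c$. By Lemma~\ref{lem:visible}(b) the interior faces contribute $\sum_P x^a(1+x)^b(2+x)^c$. The difference is $f(Q,x)$. Substituting $x=2t/(1-t)$ and multiplying by $(1-t)^d$ gives
\[
(1-t)\,\hsc(Q,t)=\sum_P 2^{d-b}(t^c-t^a)(1+t)^b .
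\]
Insert this into~\eqref{eq:hc} multiplied by $1-t$. The cube $P_0$ and the last term of~\eqref{eq:hc} together contribute
\[
2^d(t-t^{d+1})+2^{d-1}(1-t)(1+t^{d+1})=2^{d-1}(1+t)(1-t^{d+1}).
\]
Dividing by $1+t$ gives~\eqref{eq:formula}.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $1\le i\le d/2$, and suppose that $S$ has no interior faces of dimension less than $i$. Then
\begin{equation}\label{eq:positive}
\gc_i(Q)=\sum_{P\ne P_0}2^{d-b}\binom{b-1}{i-1-c}\ \ge\ 0 .
\end{equation}
If $S$ has no interior faces of dimension at most $d-i$, then $\gc_i(Q)=0$. Otherwise $\gc_i(Q)\ge2^{d-i}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:visible}(c), every cube has $a\ge i$, so the terms with $t^{a+1}$ do not contribute to the coefficient of $t^i$ in~\eqref{eq:formula}. By Lemma~\ref{lem:visible}(d), each $(1+t)^{b-1}$ is a polynomial. This gives~\eqref{eq:positive}.

If there are no interior faces of dimension at most $d-i$, then every cube has $a>d-i$. Equivalently $b-1<i-1-c$, and all summands vanish.

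Otherwise there is an interior face $G$ of dimension exactly $d-i$, since a face containing an interior face is interior. Choose $z$ so close to a relative interior point of $G$ that, in each cube containing $G$, only facets containing $G$ can be visible. The cube given by Lemma~\ref{lem:visible}(b) then has type $(d-i,i,0)$, and it contributes $2^{d-i}$ to~\eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stacked}]
If $\gc_k+\gc_{k+1}=0$, then Proposition~\ref{prop:subdivision} gives the subdivision and its uniqueness. Conversely, in a $(k-1)$-stacked subdivision all interior faces have dimension at least $d-k+1>d/2$. Proposition~\ref{prop:positive} gives $\gc_i=0$ for $k\le i\le d/2$, and so $\gc_k+\gc_{k+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adin}]
Let $S$ be the subdivision of Theorem~\ref{thm:stacked}. Its interior faces have dimension greater than $d/2$, so Proposition~\ref{prop:positive} applies to every $i\le d/2$. This proves (a). It also shows that either $\gc_i\ge2^{d-i}$, or $S$ is $(i-1)$-stacked. Finally, if $Q$ has any $(i-1)$-stacked subdivision, then $\gc_i=0$ by the same proposition.
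\end{proof}

\section{The $\gc$-cone of stacked polytopes}\label{sec:cone}

For $j\ge1$ and $n\ge d\ge 2j+2$, Adin, Kalmanovich and Nevo construct cubical $d$-polytopes $Q(j,d,n)$. By~\cite[Section~5]{AKN1}, these have $\gc_i=0$ for $i>j+1$, and the direction of their $\gc$-vector tends to $e_{j+1}$ as $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By Theorems~\ref{thm:stacked} and~\ref{thm:adin}, the $\gc$-vectors in question are nonnegative and vanish from position $k$ on. The polytopes $Q(j,d,n)$ with $j\le k-2$ have $\gc_k=\gc_{k+1}=0$, and they approach the rays of $e_2,\dots,e_{k-1}$. Long towers of cubes give the ray of $e_1$. This determines the closed cone.

The cubical connected sum of~\cite{AKN2} adds $\gc$-vectors, up to a term in the first coordinate that is bounded in terms of $d$. Take one sufficiently large polytope near each of the $k-1$ rays. Connected sums of suitably many copies of these polytopes then approximate any given ray of the face.
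\end{proof}

Theorem~\ref{thm:stacked} implies that $Q(k,d,n)$ is $(k+1)$-stacked when $d\ge2k+5$. The proof of the opposite claim in~\cite[Section~6]{AKN1} aims to show that the stacked triangulations of the vertex figures are incompatible. We now check, from the description given there, that they are compatible. This check is not used elsewhere. We follow the arXiv version of~\cite{AKN1}.

The vertices of $Q(k,d,n)$ are the sign vectors of length $n$. The figure of a vertex $v$ depends only on the number $a(v)$, the minimum of $n-d+1$ and the position of the first plus sign in $v$. It has vertices $v_0,\dots,v_{n-1}$, where $v_i$ corresponds to flipping coordinate $i+1$.

Write $a=a(v)$. A set $A$ of $d$ vertices is a simplex of the stacked triangulation of this figure exactly when it contains no missing face of size at most $k+2$. Call a set \emph{isolated} if it consists of $k+1$ pairwise nonconsecutive vertices among $v_1,\dots,v_{n-d+2k}$. The missing faces in question are
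\begin{itemize}
\item the isolated sets $F$ with $\min F\ne v_a$, and
\item the sets $\{v_0\}\cup F$, where $F$ is isolated and $\min F=v_a$.
\end{itemize}

Let $A$ be a simplex at $v$. If $A$ contains no isolated set, then it is a simplex at every vertex of $Q(k,d,n)$. Otherwise it contains an isolated set $F$ with $\min F=v_a$. Then $v_0\notin A$. Also $v_i\notin A$ for $1\le i<a$, since replacing $v_a$ by $v_i$ in $F$ would give a missing face. So $A$ only flips coordinates after the $a$-th one, and such flips do not change $a(v)$. In both cases $A$ is a simplex at all $2^d$ vertices of the cube that it spans at $v$, which is the required compatibility.

\section{Concluding remarks and open questions}\label{sec:concluding}

By Theorem~\ref{thm:adin}, a counterexample to Adin's conjecture must have a vertex figure with $g_k>0$ for every $k\le(d-1)/2$. By Proposition~\ref{prop:positive}, a polytope with $\gc_i<0$ admits no cubical subdivision whose interior faces all have dimension at least $i$.

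Theorem~\ref{thm:stacked} assumes that the sum of two consecutive entries vanishes. One entry is enough when $d=2k+1$, and also in the situation of Theorem~\ref{thm:adin}.

\begin{problem}
Let $d\ge2k+2$. Is every cubical $d$-polytope with $\gc_k=0$ necessarily $(k-1)$-stacked?
\end{problem}

Convexity was used both to close up the cubes and to count their faces.

\begin{problem}
Do Theorems~\ref{thm:stacked} and~\ref{thm:adin} hold for cubical spheres, with subdivisions replaced by cubical homology balls?
\end{problem}

Finally, the connected sum used in Theorem~\ref{thm:cone} rests on the fact that any two cubes are related by projective transformations and by normal transformations, which translate the facet hyperplanes. In~\cite{AKN2} it is asked whether the same holds for the dodecahedron. It does, for a general reason.

\begin{proposition}
Two realizations of a simple polytope that lie in the same connected component of its realization space are related by finitely many projective and normal transformations. In particular, this holds for any two realizations of the dodecahedron.
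\end{proposition}
\begin{proof}
Let $P=\{\lambda_1\ge0,\dots,\lambda_m\ge0\}$ be a simple $d$-polytope, where the $\lambda_i$ are the affine functions defining its facets. Small changes of the $\lambda_i$ preserve the combinatorial type. Let $\mu$ be an affine function that is positive on $P$. For small $t_i$, replacing each $\lambda_i$ by $\lambda_i+t_i\mu$ is a normal transformation conjugated by a projective one, namely by one that sends $\{\mu=0\}$ to infinity.

Apply such moves in turn for $d+1$ linearly independent functions $\mu$. This reaches every realization close to $P$. So the equivalence classes are open, and each is a union of connected components. By Steinitz's theorem, the realization space of a $3$-polytope modulo affine maps is connected~\cite{RG}.
\end{proof}

\end{document}
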